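\documentclass[11pt,a4paper]{amsart}
\usepackage[a4paper,centering,left=2.2cm,right=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lema}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\Pa}{\mathrm{P}}
\newcommand{\V}{\widetilde{V}}
\newcommand{\X}{\widehat{X}}
\newcommand{\bS}{\partial\overline{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bB}{\mathbf{B}}

\begin{document}

\title[Ghost Classes in Arbitrary Rank]{Ghost classes in Shimura varieties of arbitrary $\Q$-rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

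\begin{abstract}
We study the ghost classes of an arbitrary Shimura variety whose adjoint group is $\Q$-simple of $\Q$-rank $r\geq 2$. Ghost classes always exist, and they occur in every positive step of the nerve filtration of the Borel--Serre boundary. We determine all those with trivial Hecke eigenvalues: they form a copy of the homology of the compact dual of the second boundary component, and they have middle weight. At small enough level, each of the differentials $d_2,\dots,d_{r-1}$ of the spectral sequence of the boundary is nonzero. For arbitrary coefficients and eigenvalues, every ghost class comes from an integrable form, and its weights exceed the middle weight by at most a constant depending only on the group.
\end{abstract}

\maketitle

\section{Introduction}

Let $\G$ be a simply connected, almost $\Q$-simple group of $\Q$-rank $r\geq1$ whose symmetric space $X$ is Hermitian. For a neat open compact subgroup $K_f\subset\G(\A_f)$ put
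\[
S=\G(\Q)\backslash X\times\G(\A_f)/K_f=\Gamma\backslash X .
\]
Up to finite coverings, these are the components of the noncompact Shimura varieties with $\Q$-simple adjoint group. An irreducible complex representation $V$ of $\G$ gives a local system $\V$, which underlies a complex variation of Hodge structure of some weight $wt(V)$. Coefficients are $\C$ when none are indicated.

The boundary $\bS$ of the Borel--Serre compactification \cite{BS} is the union of closed faces $\partial_1,\dots,\partial_r$, one for each standard maximal $\Q$-parabolic subgroup. With $\partial_I=\bigcap_{i\in I}\partial_i$, this covering gives the spectral sequence
\begin{equation}\label{eq:ss}
E_1^{p,q}=\bigoplus_{|I|=p+1}H^q(\partial_I,\V)\ \Longrightarrow\ H^{p+q}(\bS,\V)
\end{equation}
and the \emph{nerve filtration} $F^0\supset F^1\supset\dots\supset F^r=0$ of its abutment. The step $F^1$ consists of the classes which vanish on every face. The space of \emph{ghost classes} is
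\[
Gh^q(\V)=F^1\cap\mathrm{Im}\bigl(H^q(S,\V)\to H^q(\bS,\V)\bigr).
\]
We say that a class has \emph{depth} $p$ if it lies in $F^p$ and not in $F^{p+1}$.

Fix a finite set $\Sigma$ of primes outside which $K_f$ is a product of hyperspecial subgroups, in good position with respect to the standard Levi subgroups. A class with constant coefficients is \emph{Hecke-trivial} if it lies in the generalized eigenspace in which each Hecke operator away from $\Sigma$ has its degree as eigenvalue. The classes of $\G(\R)$-invariant forms are Hecke-trivial, but there are many others, which need not be pure. For instance, the whole cohomology of the moduli space $\cA_g$ is Hecke-trivial when $g\leq5$ \cite{JP}.

The notion of ghost class is due to Borel \cite{Bo}. Harder found the first examples, on $\mathrm{GL}_3$ over totally imaginary fields \cite{H1}. Franke obtained families of examples from invariant forms, as a consequence of his description of the Hecke-trivial cohomology \cite{F2}; see also \cite{SV}. For a Shimura variety, \eqref{eq:ss} is a spectral sequence of mixed Hodge structures \cite{HZ}, and the weights of $Gh^q(\V)$ are at least the \emph{middle weight} $q+wt(V)$. Bajpai and Moya Giusti \cite{BM} record the expectation that no other weight occurs (the \emph{middle weight property}), together with a weak form which also allows the middle weight plus one. The first was proved for $\mathrm{GSp}_4$ in \cite{MG}. The second was proved in \cite{BM} for $\mathrm{GO}(2,4)$ and $\mathrm{GO}(2,5)$, where the existence of ghost classes was left open. These works treat individual groups of rank two by listing Weyl representatives.

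Our results hold in every rank and do not use the classification of Shimura data. Let $X=X_0,X_1,\dots,X_r$ be the standard rational boundary components, by decreasing dimension, and let $\X=\X_0\supset\X_1\supset\dots\supset\X_r$ be their compact duals. These inclusions are injective on homology. The first result is Theorem~\ref{main}.

\begin{thm*}
Let $r\geq2$ and $m=\dim_\C X_1$. Invariant forms define an injective map $\theta:H_{2m-q}(\X_1)\to H^q(\bS)$ with the following properties.
\begin{enumerate}
\item $\theta^{-1}(F^p)=H_{2m-q}(\X_{p+1})$ for $0\leq p\leq r-1$. In particular, at every level there are ghost classes of each depth $1,\dots,r-1$.
\item The space of Hecke-trivial ghost classes of degree $q$ is exactly $\theta(H_{2m-q}(\X_2))$. It is pure of middle weight.
\end{enumerate}
\end{thm*}

In rank at least three one also has to know the higher differentials of \eqref{eq:ss}. The differential $d_2$ is the subject of Harder's notes \cite{H2}, and Horozov \cite{Ho} argues that it is nonzero for $\mathrm{GL}_4(\mathbb Z)$. We know of no earlier example of a nonzero $d_p$ with $p\geq3$. Theorem~\ref{differentials} shows that the spectral sequence degenerates as late as its shape allows.

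\begin{thm*}
Let $r\geq3$ and $V=\C$. If $K_f$ is small enough, then all of $d_2,\dots,d_{r-1}$ are nonzero.
\end{thm*}

The weights of $H^q(S,\V)$ can exceed the middle weight by arbitrarily large amounts as $V$ varies. Theorem~\ref{integrable} shows that this cannot happen for ghost classes.

\begin{thm*}
For every $V$, every ghost class is the restriction of the class of a closed integrable form on $S$. There is a constant $b$, depending only on $\G$, such that the weights of $Gh^q(\V)$ lie between $q+wt(V)$ and $q+wt(V)+b$.
\end{thm*}

The full middle weight property follows for $\mathrm{Sp}_4$ over any totally real field (Corollary~\ref{sp4}). In general we prove it only for the Hecke-trivial part, and we do not claim that $b$ can be taken to be $0$ or $1$.

The starting point is Franke's finite complex for the Hecke-trivial cohomology \cite{F2}. We need its compatibility with the faces and with cup products, so in Section~\ref{rbs} we derive it again from Zucker's theorem \cite{Z}; compare also \cite{N}. The depth is computed by placing the supports of suitable Chern classes on transversal hyperplanes of the nerve. Other Hecke-trivial ghost classes are excluded by an explicit homotopy. This homotopy is modelled on the shuffle product of a bar complex, and is analogous to the acyclicity of the inflation complex in \cite{BBC}.

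\section{The $\Q$-Parabolic Subgroups and the Boundary Components}

We recall some facts from \cite[\S\S1--3]{BB} and \cite[Chapter III]{AMRT}. Let $K_\infty$ be the stabilizer of a base point $x_0\in X$, with Cartan decomposition $\mathfrak g=\mathfrak k\oplus\mathfrak p$. We choose $x_0$ so that $\mathfrak p$ contains the Lie algebra $\mathfrak a$ of a maximal $\Q$-split torus. The $\Q$-root system is of type $C_r$ or $BC_r$. Let $e_1,\dots,e_r\in\mathfrak a$ be the coroots of the longest positive roots, in the usual order. Every permutation of the $e_i$ is induced by an element of $K_\infty$.

For $B\subset[1,r]$ put $e_B=\sum_{i\in B}e_i$. Write the centralizer of $e_B$ in $\mathfrak p$ as an orthogonal sum $\mathfrak l_B\oplus\mathfrak h_B$, where $\mathfrak h_B$ is its largest complex subspace. These are the \emph{linear} and the \emph{Hermitian} parts. If $B$ is the disjoint union of $B_1,\dots,B_s$, the common centralizer of the $e_{B_a}$ in $\mathfrak p$ is
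\begin{equation}\label{eq:blocks}
\mathfrak l_{B_1}\oplus\dots\oplus\mathfrak l_{B_s}\oplus\mathfrak h_B .
\end{equation}
The summands are orthogonal and commute with one another, and $e_{B_a}\in\mathfrak l_{B_a}\subset\mathfrak l_B$. Let $\mathfrak l^0_B$ be the orthogonal complement of $e_B$ in $\mathfrak l_B$. Then $\mathfrak l^0_{B_a}\subset\mathfrak l^0_B$.

The element $e_{[1,i]}$ defines the standard maximal parabolic subgroup $\Pa_i$. Let $\Pa_I=\bigcap_{i\in I}\Pa_i$, with Levi subgroup $\M_I$ and nilradical $\mathfrak n_I$. The set $I=\{i_1<\dots<i_s\}$ determines the blocks $B_a=[i_{a-1}+1,i_a]$, where $i_0=0$, and $\M_I$ is the centralizer of the $e_{B_a}$. We put $\max\emptyset=0$.

The space $\mathfrak h_{[1,i]}$ is tangent to a Hermitian symmetric subspace $X_i\subset X$. For $i<r$, it is the symmetric space of a $\Q$-simple factor $\G_i$ of $\M_i$ of rank $r-i$, whose standard boundary components are $X_{i+1},\dots,X_r$. A Cayley transform in $\G(\C)$ carries $X_i$ onto the boundary component $D_i\subset\X$ normalized by $\Pa_i$. For each $x\in X$, the point $\exp(\tau e_{[1,i]})x$ tends to a point of $D_i$ as $\tau\to+\infty$. The linear part of $\M_i(\R)^0$ acts trivially on $D_i$.

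\section{Invariant Forms}

Let $\cH_I$ be the algebra of complex alternating forms on
\[
\mathfrak l^0_{B_1}\oplus\dots\oplus\mathfrak l^0_{B_s}\oplus\mathfrak h_{[1,\max I]}
\]
which are invariant under $K_I=K_\infty\cap\M_I(\R)$. These are the invariant forms on the symmetric space of $\M_I$ modulo its split center. There are restriction maps $\cH_I\to\cH_{I'}$ for $I\subset I'$. We write $\cH=\cH_\emptyset=H^\bullet(\X)$.

The following facts are well known; for the last one compare \cite{GP}.

\begin{lema}\label{geometry}
\begin{enumerate}
\item The restriction $\cH\to H^\bullet(\X_i)$ is surjective.
\item The class Poincar\'e dual to $\X_1$ restricts to zero on $\X_1$.
\item The restriction of $c\in\cH$ to $\mathfrak l_{[1,i]}\oplus\mathfrak h_{[1,i]}$ is pulled back from $\mathfrak h_{[1,i]}$.
\end{enumerate}
The same statements hold for the groups $\G_j$.
\end{lema}

\begin{proof}
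The Zariski closure $\widehat D_i$ of $D_i$ is a translate of $\X_i$. It is stable under $\Pa_i(\C)$, hence is a union of Schubert cells. This gives (1).

Consider the action of $\C^\times$ on $\X$ generated by $e_1$. The connected set $\widehat D_1$ is fixed pointwise and attracts the open set $X$, so it lies in the sink. The symmetry at $x_0$ reverses the action and carries $\widehat D_1$ into the source. Thus two translates of $\X_1$ are disjoint, which gives (2).

Let $\widehat M$ be the connected compact form of $\M_i$, and let $x_\infty=\lim\exp(\tau e_{[1,i]})x_0$. The maps $g\mapsto g\exp(\tau e_{[1,i]})x_0$ form a homotopy from the natural map $\widehat M/K_i^0\to\X$ to the map $g\mapsto gx_\infty$, which factors through $\X_i$. An invariant form on a compact symmetric space is determined by its class, and (3) follows.
\end{proof}

For $0\leq j\leq r-1$ we can therefore choose a homogeneous $\gamma_j\in\cH$ with
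\begin{equation}\label{eq:gamma}
\gamma_j\cap[\X_j]=[\X_{j+1}],\qquad\text{and then}\qquad\gamma_j|_{\X_{j+1}}=0 .
\end{equation}
Let $L_I$ be the algebra of $K_I$-invariant alternating forms on $\mathfrak l^0_{B_1}\oplus\dots\oplus\mathfrak l^0_{B_s}$.

\begin{lema}\label{product}
One has $\cH_I=H^\bullet(\X_{\max I})\otimes L_I$. The map $\cH_I\to\cH_{I\cup\{i\}}$ is the tensor product of the restriction on the first factor and of a map $L_I\to L_{I\cup\{i\}}$. The latter is the restriction if $i<\max I$. If $i>\max I$, it is the pullback under the projection which forgets the last block.
\end{lema}

\begin{proof}
Take invariants first under the connected isotropy group of the Hermitian part. This gives $H^\bullet(\X_{\max I})$ tensored with all the forms on the linear part. The group $K_I$ acts trivially on the first factor, because that factor is a quotient of $\cH$. The description of the maps is clear for $i<\max I$, and is Lemma~\ref{geometry}(3) for $X_{\max I}$ otherwise.
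\end{proof}

\section{The Reductive Borel--Serre Compactification}\label{rbs}

Let $\mu:\overline S\to Y$ be the map to the reductive Borel--Serre compactification. It sends the open face $\partial_I^\circ$ onto a stratum $S_I$, with compact nilmanifolds as fibers. The closure $Y_I=\bigcap_{i\in I}Y_i$ of $S_I$ is its reductive Borel--Serre compactification. The space $S_I$ is a disjoint union of adelic locally symmetric spaces for $\M_I$, indexed by the finite set $\Pa_I(\A_f)\backslash\G(\A_f)/K_f$. Let $C_I$ be the space of functions on this set. Then $C_I\subset C_{I'}$ for $I\subset I'$, and $C_I\otimes\cH_I$ is a space of closed forms on $S_I$.

\subsection{Polynomial forms}
Consider a point of $Y$ on the stratum of a parabolic subgroup with unipotent radical $N$ and split component $A$. Near this point, $S$ has the form $(\Gamma\cap N)\backslash N\times A^+\times\Omega$, with $\Omega$ a ball in the stratum. Call a form on $S$ \emph{polynomial} at the point if, on such a neighbourhood, it lies in
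\begin{equation}\label{eq:stalk}
\bigoplus_\chi(\Lambda_\chi\mathfrak n)^*\otimes a^{-\chi}\,\C[\log a,d\log a]\otimes\mathcal E^\bullet(\Omega).
\end{equation}
Here $\chi$ runs through the weights of $A$ in $\Lambda^\bullet\mathfrak n$, and $\mathcal E^\bullet$ denotes smooth forms. Equivalently, the form is invariant under $N$, and the Lie algebra of $A$ acts nilpotently on it, both acting on the left. This is an open condition on the point, and invariant forms satisfy it.

Polynomial forms make up a complex of sheaves on $Y$. The sheaves are fine, since $Y$ has partitions of unity which near each boundary point depend only on the coordinate in $\Omega$ \cite{GHM}. The middle factor of \eqref{eq:stalk} is acyclic for $\chi\neq0$ and has cohomology $\C$ for $\chi=0$. So we have a fine resolution of $\C_Y$. Let $\mathcal T_I$ be the global sections of the same construction on $Y_I$.

Choose a horosphere for each maximal $\Q$-parabolic subgroup, equivariantly under $\Gamma$. This fixes the origin of $\log a$ compatibly for all parabolic subgroups. Keeping the summand $\chi=0$ and pulling back to $\log a=0$ then defines transitive restriction maps $\mathcal T_I\to\mathcal T_{I'}$. They are maps of differential algebras, they lift the restriction of constant sheaves, and they induce the natural maps on the subalgebras $C_I\otimes\cH_I$.

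\begin{lema}\label{trivial}
The inclusion $C_I\otimes\cH_I\subset\mathcal T_I$ induces an isomorphism onto the Hecke-trivial part of $H^\bullet(Y_I)$.
\end{lema}

\begin{proof}
Zucker proved that, for $\nu$ finite and large enough, the $L^\nu$ forms give a fine resolution of the constant sheaf on the reductive Borel--Serre compactification \cite[Theorem 1 and \S3.1]{Z}. (The center of $\M_I$ only contributes a compact flat factor, up to a finite covering.) Polynomial forms are $L^\nu$. Hence $H^\bullet(Y_I)$ is the $L^\nu$ cohomology of $S_I$. It is finite dimensional, so the exact forms are a closed subspace and the quotient is normed. An invariant form is bounded and coclosed, so by Stokes' theorem on a complete manifold it is orthogonal to the exact $L^\nu$ forms. This proves injectivity.

Let $T$ be a double coset operator at a prime $\ell\notin\Sigma$, divided by its degree. By the Iwasawa decomposition, $T$ acts on each adelic piece of $S_I$ as an average of right translations by elements of $\M_I(\Q_\ell)$. So it fixes $C_I\otimes\cH_I$ and does not increase $L^\nu$ norms. A unipotent operator of norm at most one is the identity, so $T$ fixes every Hecke-trivial class.

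By uniform convexity, such a class has a unique representative $\eta$ of least norm, and therefore $T\eta=\eta$. By strict convexity, $\eta$ is fixed by each translation occurring in $T$. Letting $T$ vary, we see that $\eta$, as a vector valued function on $\M_I(\Q)\backslash\M_I(\A)$, is invariant under $\M_I(\Q_\ell)$ for all $\ell\notin\Sigma$. The group $\M_I$ has weak approximation, because $\G$ does and is birational to the product of $\M_I$ with an affine space. Hence this function is constant, which means that $\eta\in C_I\otimes\cH_I$.
\end{proof}

\subsection{Cohomology with compact support}
Let $\cC$ be the complex
\[
\cC^s=\bigoplus_{|I|=s}C_I\otimes\cH_I ,
\]
whose differential is the alternating sum of the restrictions. The total degree is $s$ plus the degree of the form. Let $\cC(i)$ be the subcomplex of the terms with $i\in I$. Put $Z_j=\partial_j\cup\dots\cup\partial_r$, so that $Z_1=\bS$ and $Z_{r+1}=\emptyset$.

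The exact sequence $0\to j_!\C_S\to\C_Y\to\bigoplus_i\C_{Y_i}\to\cdots$ shows that the total complex of the $\mathcal T_I$ computes $H_c^\bullet(S)$. The terms with $i\in I$ compute $H_c^{\bullet-1}(S_i)$, and their inclusion induces the connecting map $\delta_i:H_c^{\bullet-1}(S_i)\to H_c^\bullet(S)$. Thus a cocycle $u$ of $\cC$ gives a class in $H_c^\bullet(S)$. We write $[u]$ for the projection of this class to the Hecke-trivial part.

\begin{prop}\label{model}
\begin{enumerate}
\item The map $u\mapsto[u]$ is an $\cH$-linear isomorphism from the cohomology of $\cC$ onto the Hecke-trivial part of $H_c^\bullet(S)$. It sends the cocycles of $\cC(i)$ into the image of $\delta_i$.
\item The image of $[u]$ in $H^\bullet(S)$ is the class of the component $u_\emptyset\in\cH$. There is a constant $v\neq0$ such that $\int_Sc\cup[u]=v\int_{\X}c\,u_\emptyset$ for all $c\in\cH$.
\item If $j\geq 1$ and $c\in\cH$ restricts to zero on $\X_j$, then its class vanishes on $Z_j$.
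\end{enumerate}
\end{prop}

\begin{proof}
The projection commutes with the long exact sequences of the stratification and with cup product by $\cH$. So (1) follows from Lemma~\ref{trivial} and the five lemma.

The first assertion of (2) holds by construction. For the second we may assume $c=1$, by $\cH$-linearity. The only term of $\cC$ of total degree $\dim_\R X$ is the top degree of $\cH$, and by (1) it maps isomorphically onto the top degree of $H_c^\bullet(S)$.

In (3), Lemma~\ref{geometry}(3) shows that $c$ restricts to zero in $\mathcal T_i$ for all $i\geq j$. The $\mathcal T_I$ with $\emptyset\neq I\subset[j,r]$ compute the cohomology of $Y_j\cup\dots\cup Y_r$. So the class of $c$ vanishes there, and we pull back by $\mu$.
\end{proof}

The adjoint of a Hecke operator has the same degree. Hence Poincar\'e duality on $S$ restricts to a perfect pairing of the Hecke-trivial parts.

\begin{coro}\label{vanishing}
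\begin{enumerate}
\item For $1\leq j\leq r-1$, the class $\gamma_j$ vanishes on $\partial_j$ and on $Z_{j+1}$.
\item A class $c\in\cH$ vanishes on $\bS$ if and only if it vanishes on $\X_1$.
\end{enumerate}
\end{coro}

\begin{proof}
By Lemma~\ref{geometry}(3), the cocycles in $\cC^0$ are the forms which vanish on $\X_1$. So $\int_S\gamma_0\cup[u]=v\int_{\X_1}u_\emptyset=0$ for every cocycle $u$, and $\gamma_0$ is zero in $H^\bullet(S)$. By transfer, this persists for every arithmetic group.

Apply this to $\G_j$. By Lemma~\ref{geometry}(3), the class of $\gamma_j$ on each component of $\partial_j^\circ$ is pulled back from an arithmetic quotient of $X_j$. It is therefore zero on $\partial_j^\circ$, which is homotopy equivalent to $\partial_j$. The vanishing on $Z_{j+1}$ follows from \eqref{eq:gamma} and Proposition~\ref{model}(3), which also gives one implication in (2).

Conversely, suppose that $c$ vanishes on $\bS$, and lift it to $\tilde c\in H_c^\bullet(S)$. For any $a\in\cH$, the form $a\gamma_0$ is a cocycle of $\cC$ by \eqref{eq:gamma}, and $[a\gamma_0]$ maps to zero in $H^\bullet(S)$. Thus
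\[
0=\int_S\tilde c\cup[a\gamma_0]=\int_Sc\cup[a\gamma_0]=v\int_{\X_1}c\,a .
\]
By Lemma~\ref{geometry}(1), $c$ vanishes on $\X_1$.
\end{proof}

\section{Ghost Classes For Constant Coefficients}

\subsection{Classes coming from the faces}
The next proposition will show that a Hecke-trivial class which vanishes on all the faces is an invariant form.

\begin{prop}\label{generation}
For $s\geq1$, the map $\bigoplus_iH^s(\cC(i))\to H^s(\cC)$ is surjective.
\end{prop}

\begin{proof}
\emph{Step 1: removing the level.} There are subspaces $C'_J$ such that $C_I=\bigoplus_{J\subset I}C'_J$ for all $I$. In other words, the $C_I$ generate a distributive lattice. This property passes to tensor products and to invariants under a compact group, so it suffices to check it for the spaces $C^\infty(\Pa_I(\Q_\ell)\backslash\G(\Q_\ell))$. There it follows from the Bruhat decomposition. For each $w$ of minimal length in its coset for $\Pa_{[1,r]}$, let $J$ be the smallest set such that $w$ has minimal length for $\Pa_J$. Extend the compactly supported functions on the cell of $w$ linearly to functions on $\Pa_J\backslash\G$ which vanish on the other cells of at most the same length. By triangularity, the space for $\Pa_I$ is the direct sum of these subspaces over the $w$ with $J\subset I$.

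Consequently $\cC$ is the direct sum of the complexes $C'_J\otimes\bigoplus_{I\supset J}\cH_I$. If $J$ contains some $i$, the summand lies in $\cC(i)$. It remains to treat the complex $\bigoplus_I\cH_I$, which corresponds to $J=\emptyset$.

\emph{Step 2: removing the Hermitian part} (compare \cite[Lemma 3.4]{JP}). Write $\cH=Q_0\oplus\dots\oplus Q_r$ so that $Q_0\oplus\dots\oplus Q_{j-1}$ is the kernel of the restriction to $\X_j$. By Lemma~\ref{product},
\[
\bigoplus_I\cH_I=\bigoplus_{k=0}^rQ_k\otimes\mathcal L_k,\qquad\mathcal L_k=\bigoplus_{I\subset[1,k]}L_I ,
\]
as complexes. The complex $\mathcal L_0$ lies in the column $s=0$. For $k\geq1$, the kernel of the quotient map $\mathcal L_k\to\mathcal L_{k-1}$ consists of the terms with $k\in I$. So it is enough to prove that this quotient map is null-homotopic.

\emph{Step 3: the homotopy.} Let $\bB=(B_1,\dots,B_s)$ be any sequence of disjoint nonempty subsets of $[1,k]$, and let $K(\bB)$ be the centralizer of the $e_{B_a}$ in $K_\infty$. A permutation carries $\bB$ to the sequence of blocks of a unique $I$. Two elements of $K_\infty$ which do this differ by an element of $K(\bB)$. Thus $u\in\mathcal L_k^s$ assigns to every $\bB$ a well defined $K(\bB)$-invariant form $u(\bB)$ on $\bigoplus_a\mathfrak l^0_{B_a}$, compatibly with permutations. In these terms
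\[
(du)(\bB)=\sum_{a=1}^s(-1)^{a-1}u(m_a\bB),
\]
where $m_a$ merges $B_a$ with $B_{a+1}$ for $a<s$, and $m_s$ deletes the last block.

If the blocks of $\bB$ do not cover $[1,k]$, choose an index $o$ outside them, and let $\sigma_j\bB$ be obtained by inserting the block $\{o\}$ after the first $j$ blocks. For $u\in\mathcal L_k^{s+1}$ put
\[
(hu)(\bB)=\sum_{j=0}^s(-1)^j\,u(\sigma_j\bB)\big|_{\bigoplus_a\mathfrak l^0_{B_a}} .
\]
Each term is invariant under $K(\bB)$. Indeed, $K(\bB)$ is generated by its identity component and the centralizer of $\mathfrak a$ in $K_\infty$. By \eqref{eq:blocks}, the identity component acts on $\bigoplus_a\mathfrak l_{B_a}$ through the subgroup with Lie algebra $\bigoplus_a[\mathfrak l_{B_a},\mathfrak l_{B_a}]$. This subgroup and the centralizer of $\mathfrak a$ both lie in $K(\sigma_j\bB)$. Two choices of $o$ are exchanged by an element of $K(\bB)$, so the choice does not matter. We obtain $h:\mathcal L_k^{s+1}\to\mathcal L_{k-1}^s$.

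On sequences of length $s$ one has
\begin{gather*}
m_a\sigma_j=\sigma_{j-1}m_a\quad(a<j),\qquad m_a\sigma_j=\sigma_jm_{a-1}\quad(a\geq j+2),\\
m_j\sigma_j=m_j\sigma_{j-1}\quad(1\leq j\leq s),\qquad m_{s+1}\sigma_s=\mathrm{id}.
\end{gather*}
In the sum $(hdu)(\bB)=\sum_{j,a}(-1)^{j+a-1}u(m_a\sigma_j\bB)$, the terms of the first two kinds add up to $-(dhu)(\bB)$. Those of the third kind cancel in pairs, and the last term is $u(\bB)$. So $hd+dh$ is the quotient map.
\end{proof}

\subsection{The nerve filtration}
Let $\Delta$ be the simplex with barycentric coordinates $t_1,\dots,t_r$, and put
\[
\cN=\{(x,t)\in\bS\times\Delta\ :\ x\in\partial_i\text{ whenever }t_i>0\}.
\]
The projection $\cN\to\bS$ is a homotopy equivalence. Let $U_p\subset\cN$ be the subcomplex on which at most $p$ coordinates are nonzero, so that $U_1=\bigsqcup_i\partial_i$. The filtration by the $U_p$ gives \eqref{eq:ss}. In particular, $F^p$ is the kernel of the restriction to $U_p$, and $E_p^{0,\bullet}$ is the image of $H^\bullet(U_p)$ in $H^\bullet(U_1)$.

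Write $Z'_j$ for the preimage of $Z_j$ in $\cN$. Any $p+1$ indices include one which is at least $p+1$, so
\begin{equation}\label{eq:cover}
\cN=U_p\cup Z'_{p+1}.
\end{equation}
For $1\leq j\leq r-1$, let $W_j\subset\cN$ be given by the equation $t_j=t_{j+1}+\dots+t_r$. Its complement is the disjoint union of two open sets, one lying over $\partial_j$ and the other over $Z_{j+1}$. By Corollary~\ref{vanishing}(1),
\begin{equation}\label{eq:support}
\gamma_j\in H^\bullet(\cN)\text{ lifts to a class with support in }W_j .
\end{equation}

By Lemma~\ref{geometry}(1) and Corollary~\ref{vanishing}(2), the rule $\theta(c\cap[\X_1])=c|_{\bS}$ defines an injective $\cH$-linear map $\theta:H_{2m-\bullet}(\X_1)\to H^\bullet(\bS)$.

\begin{thm}\label{main}
Let $r\geq2$. One has:
\begin{enumerate}
\item $\theta^{-1}(F^p)=H_\bullet(\X_{p+1})$ for $0\leq p\leq r-1$. For $1\leq p\leq r-1$, the product $\gamma_1\cdots\gamma_p$ is a ghost class of depth $p$.
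\item A Hecke-trivial class on $S$ which vanishes on every face is the class of an invariant form. The Hecke-trivial part of $Gh^q(\C)$ is $\theta(H_{2m-q}(\X_2))$, and it is pure of type $(q/2,q/2)$.
\end{enumerate}
\end{thm}

\begin{proof}
On $W_1\cap\dots\cap W_p$ one has $t_j=2^{-j}$ for $j\leq p$, and $t_{p+1}+\dots+t_r=2^{-p}$. So this set does not meet $U_p$, and \eqref{eq:support} gives $\gamma_1\cdots\gamma_p\in F^p$. Every element of $H_\bullet(\X_{p+1})$ has the form $a\cap[\X_{p+1}]$ with $a\in\cH$, and $\theta$ sends it to $a\gamma_1\cdots\gamma_p\in F^p$.

Now let $z\in H_\bullet(\X_1)$ lie outside $H_\bullet(\X_{p+1})$. Choose $a\in\cH$ which vanishes on $\X_{p+1}$ and has $\langle a,z\rangle\neq0$. Then $a\,\theta(z)=\theta(a\cap z)\neq0$. The class $a$ vanishes on $Z'_{p+1}$ by Proposition~\ref{model}(3). In view of \eqref{eq:cover}, $\theta(z)$ cannot vanish on $U_p$. This proves the formula in (1). The assertion on depth follows, since $\gamma_1\cdots\gamma_p=\theta([\X_{p+1}])$ and the dimensions of the $\X_j$ decrease strictly.

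Let $\xi\in H^\bullet(S)$ be Hecke-trivial and vanish on every face. For $\eta\in H_c^\bullet(S_i)$, Stokes' formula gives
\[
\int_S\xi\cup\delta_i\eta=\pm\int_{\partial_i^\circ}\xi\cup\mu^*\eta=0 .
\]
By Propositions~\ref{model}(1) and~\ref{generation}, $\xi$ is orthogonal to $H^s(\cC)$ for all $s\geq1$. By Proposition~\ref{model}(2) the same is true of every $c\in\cH$, and we can choose $c$ to have the same pairing as $\xi$ with $H^0(\cC)\subset\cH$. Then $\xi=c$ by Poincar\'e duality.

A Hecke-trivial ghost class is the restriction of such a $\xi$, so the description in (2) follows from the case $p=1$ of (1). Finally, $\cH$ is generated by Chern classes of automorphic vector bundles. These bundles extend to a smooth toroidal compactification \cite{Mu}, which gives the Hodge type.
\end{proof}

Taking invariants under a finite group extends the theorem to levels which are not neat. The following table gives the Hecke-trivial ghost classes of some absolutely simple groups of $\Q$-rank at least two. The unitary groups are those of Hermitian forms over an imaginary quadratic field.

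\begin{center}
\begin{tabular}{lllcl}
\hline\noalign{\smallskip}
$\G$ & $\X_1$ & $\X_2$ & dimension & lowest degree\\
\noalign{\smallskip}\hline\noalign{\smallskip}
$\mathrm{Sp}_{2g}$ & $\mathrm{LG}_{g-1}$ & $\mathrm{LG}_{g-2}$ & $2^{g-2}$ & $2g-2$\\
$\mathrm{SU}(a,b)$ & $\mathrm{Gr}(a-1,a+b-2)$ & $\mathrm{Gr}(a-2,a+b-4)$ & $\binom{a+b-4}{a-2}$ & $2(a+b-3)$\\
$\mathrm{Spin}(2,n)$, $n\geq3$ & $\mathbb P^1$ & point & $1$ & $2$\\
$E_{6(-14)}$ & $\mathbb P^5$ & point & $1$ & $10$\\
$E_{7(-25)}$, $r=3$ & quadric of dimension $10$ & $\mathbb P^1$ & $2$ & $18$\\
\noalign{\smallskip}\hline
\end{tabular}
\end{center}

The third row shows that the class of degree two allowed by \cite{BM} exists. In the Siegel case one can take $\gamma_j=\pm\lambda_{g-j}$, where the $\lambda_i$ are the Chern classes of the Hodge bundle. Together with \cite[Theorem 1.3]{JP}, this gives the following.

\begin{coro}
For $g\geq2$ and at any level, the classes $\lambda_{g-1}\prod_{j\in J}\lambda_j$ with $J\subset[1,g-2]$ form a basis of the Hecke-trivial ghost classes of the Siegel modular variety. Such a monomial lies in $F^p$ if and only if it contains all of $\lambda_{g-1},\dots,\lambda_{g-p}$. For $\cA_g$ with $g\leq5$, these monomials span $Gh^\bullet(\C)$.
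\end{coro}

\section{The Higher Differentials}

\begin{thm}\label{differentials}
Let $2\leq p\leq r-1$, and let $f\in C_1$ be a nonconstant function. Then the class
\[
x=f\gamma_2\cdots\gamma_p\in H^\bullet(\partial_1)\subset E_1^{0,\bullet}
\]
survives to $E_p$, and $d_px\neq0$.
\end{thm}

Such an $f$ exists as soon as $K_f$ is not transitive on $\Pa_1(\A_f)\backslash\G(\A_f)$. This holds for all small enough $K_f$, and for every principal level $N\geq3$ in the Siegel case.

\begin{proof}
By \eqref{eq:support}, $\gamma_2\cdots\gamma_p$ lifts to a class with support in $W=W_2\cap\dots\cap W_p$. At a point of $W$, either $t_1=1$, or at least $p$ of the coordinates $t_2,\dots,t_r$ are nonzero. So $W\cap U_p$ is the disjoint union of $\{t_1=1\}$ and a closed subset of $\{t_1=0\}$. Restrict the class to $U_p$, keep its part supported on $\{t_1=1\}$, and multiply by $f$, which is locally constant on $\{t_1>0\}$. This extends $x$ to $U_p$. Hence $x$ survives to $E_p$.

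Suppose that $d_px=0$, so that $x$ extends to $\tilde x\in H^\bullet(U_{p+1})$. Choose a homogeneous $a_0\in\cH$ which restricts to the class of a point on $\X_{p+1}$. If $p<r-1$, it vanishes on $\X_{p+2}$ for reasons of degree. So in all cases it lifts to $H^\bullet(\cN,Z'_{p+2})$. By \eqref{eq:cover} and excision, $a_0\tilde x$ extends to a class $y\in H^\bullet(\bS)$. It satisfies
\[
y|_{\partial_1}=fa,\qquad\text{where }a=a_0\gamma_2\cdots\gamma_p\text{ and }\int_{\X_2}a=1 .
\]
We show that this forces $f$ to be constant.

The form $\gamma_1$ restricts to zero in $\cH_i$ for all $i\geq2$. So its restriction to $\cH_1$ is a cocycle of $\cC(1)$. This cocycle defines a class $\tilde\gamma\in H_c^\bullet(S_1)$ whose extension by zero to $Y\setminus S$ is $\gamma_1$. Therefore $\gamma_1y$ is the extension by zero of $\mu^*(fa\tilde\gamma)\in H_c^\bullet(\partial_1^\circ)$. Applying the connecting map $\delta:H^\bullet(\bS)\to H_c^{\bullet+1}(S)$, we find
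\[
\gamma_1\,\delta(y)=\delta_1(fa\tilde\gamma).
\]
Project to the Hecke-trivial part, apply Proposition~\ref{model}(1), and take the column $s=1$. We obtain a cocycle $u=(u_i)\in\cC^1$ and a form $c\in\cH$ such that
\[
f\otimes a\gamma_1=\gamma_1u_1+c\quad\text{in }C_1\otimes\cH_1 .
\]
Restriction to $\X_1$ and integration give the equality of functions
\[
f=\int_{\X_2}u_1+\int_{\X_1}c .
\]
As $u$ is a cocycle, $u_1$ and $u_2$ agree in $C_{\{1,2\}}\otimes\cH_{\{1,2\}}$. So $\int_{\X_2}u_1$ lies in $C_1\cap C_2=\C$. Hence $f$ is constant, a contradiction.
\end{proof}

\section{Ghost Classes For Arbitrary Coefficients}

We use the following results on automorphic forms. By \cite[Theorem 18]{F1}, $H^\bullet(S,\V)$ is the space of $K_f$-invariants in $H^\bullet(\mathfrak g,K_\infty;\cA\otimes V)$, where $\cA$ consists of the automorphic forms with the generalized infinitesimal character of $V^*$. The same theorem for $\M_i$ describes $H^\bullet(\partial_i,\V)$, and restriction to the face is induced by the constant term. These spaces split compatibly according to cuspidal supports $\varphi$.

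Represent $\varphi$ by $(\Pa,\pi,\Lambda)$, where $\Pa=\Pa_I$, $\pi$ is a unitary cuspidal representation of $\M=\M_I$ trivial on the split component, and $\Lambda$ is real and dominant. By \cite[Theorem 1.4]{FS}, the summand $\cA_\varphi$ is spanned by the derivatives at $\lambda=\Lambda$ of the functions $\kappa(\lambda)E(f,\lambda)$. Here $E(f,\lambda)$ is an Eisenstein series attached to $\pi$, and $\kappa$ is any nonzero polynomial clearing the poles.

For an indivisible positive root $\beta$ of the split center of $\M$, let $\M_\beta\supset\M$ be the corresponding Levi subgroup of relative rank one. Let $\rho_\beta$ be half the sum, with multiplicities, of the positive roots proportional to $\beta$. Call $\beta$ \emph{polar} if the intertwining operator of $\M_\beta$ attached to $\pi$ has a pole at $\Lambda$. This operator converges when $\langle\Lambda-\rho_\beta,\beta\rangle>0$ \cite[II.1.6]{MW}.

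\begin{lema}\label{split}
Let $i\in I$. If no root in $\mathfrak n_i$ is polar, then the $\varphi$-summand of $H^\bullet(S,\V)$ injects into $H^\bullet(\partial_i,\V)$.
\end{lema}

\begin{proof}
Let $E^i$ denote the partial Eisenstein series from $\Pa$ to $\Pa_i$. Choose $\kappa$ to clear also the poles of $E^i$ and of the intertwining operators $M(w,\lambda)$. For derivatives $D_k$ at $\Lambda$, consider
\[
\phi=\sum_kD_k\bigl(\kappa E(f_k,\lambda)\bigr),\qquad\phi^i=\sum_kD_k\bigl(\kappa E^i(f_k,\lambda)\bigr).
\]
The cuspidal constant terms of $\phi$ are sums of the terms
\[
\phi_w=\sum_kD_k\bigl(\kappa(\lambda)\,a^{w\lambda+\rho}M(w,\lambda)f_k\bigr).
\]
Those of $\phi^i$ involve the same terms, for the $w$ belonging to $\M_i$. The infinitesimal character of $V^*$ is regular, so the data $(w\pi,w\Lambda)$ are pairwise distinct. Hence $\phi^i$ is the component of the constant term of $\phi$ along $\Pa_i$ with cuspidal support $(\pi,\Lambda)$ in $\M_i$. Moreover, if $\phi^i=0$, then $\phi_{w'}=0$ for each $w'$ in $\M_i$.

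Exponentials span all finite jets. So $\phi_{w'}=0$ means that $\sum_kD_k(\psi\,\kappa\,M(w',\lambda)f_k)=0$ for every holomorphic germ $\psi$ at $\Lambda$. Any $w$ can be written as $w''w'$, where $w'$ is in $\M_i$ and $M(w'',w'\lambda)$ is a product of rank one operators attached to roots in $\mathfrak n_i$. This product is holomorphic at $\Lambda$, so $\phi_w=0$. Thus $\phi^i=0$ implies $\phi=0$. The map $\phi^i\mapsto\phi$ is therefore well defined, and it gives an equivariant left inverse to the constant term on $\cA_\varphi$.
\end{proof}

\begin{lema}\label{cases}
At least one of the following holds:
\begin{enumerate}
\item[(a)] every form in $\cA_\varphi$ is integrable;
\item[(b)] for some $i\in I$, no root in $\mathfrak n_i$ is polar;
\item[(c)] $\pi$ is trivial and $\Lambda=\rho_{\Pa}$.
\end{enumerate}
If $I\neq\emptyset$ and $\Lambda-\rho_\Pa$ is dominant, then (b) or (c) holds.
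\end{lema}

\begin{proof}
Let $\Pa'$ range over the parabolic subgroups with Levi subgroup $\M$. Write $\Lambda<\rho_{\Pa'}$ if $\rho_{\Pa'}-\Lambda$ has a positive coefficient at every simple root of $\Pa'$. We make two observations.

(i) \emph{If $\Lambda$ is dominant and $\Lambda<\rho_\Pa$, then $\Lambda<\rho_{\Pa'}$ for all $\Pa'$.} To see this, regard $\Lambda$ as a dominant element of $\mathfrak a^*$, and let $\rho_0$ be the half-sum for the minimal parabolic subgroup. Then $\rho_0-\Lambda$ has positive coefficients. The same is true of each $\rho_0-w\Lambda$, and we restrict to the split center of $w\M w^{-1}$.

(ii) \emph{If $\beta$ is positive for $\Pa'$, then $\langle\rho_{\Pa'}-\rho_\beta,\beta\rangle\geq0$, strictly unless $\beta$ is simple.} Group the roots not proportional to $\beta$ by their class modulo $\R\beta$. Each class gives a representation of $\M_\beta$, so the numbers $\langle\gamma,\beta\rangle$ add up to zero over it, counted with multiplicities. The positive roots of the class are those for which this number exceeds some bound. Their contribution is thus nonnegative, and it is positive if the class has roots of both signs. Such a class exists when $\beta$ is a sum of two positive roots.

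Let $\alpha_i$, $i\in I$, be the simple roots of $\Pa$, with dual basis $\varpi_i$. Orthogonal projection onto the dominant cone gives a subset $J\subset I$ such that
\[
\Lambda-\rho_\Pa=\sum_{i\in J}a_i\varpi_i-\sum_{j\in I\setminus J}b_j\alpha_j,\qquad a_i\geq0,\quad b_j>0 .
\]
If $J=\emptyset$, then by (i) all cuspidal exponents of $\cA_\varphi$ are strictly below $\rho$. The estimate of an automorphic form by its exponents \cite[I.4.1]{MW} gives (a).

Let $J\neq\emptyset$, and let $\beta$ be an indivisible root in $\mathfrak n_J$. Write $\beta'$ for its projection to the span of the $\alpha_j$ with $j\notin J$. Choose $\Pa'\subset\Pa_J$ so that $-\beta'$ is dominant for $\Pa'\cap\M_J$, taking $\Pa'=\Pa$ if $\beta'=0$. By (i) for $\M_J$, we have $\langle\Lambda-\rho_{\Pa'},\beta\rangle\geq0$, strictly if $\beta'\neq0$. Combining this with (ii), we see that $\beta$ can be polar only if it is a simple root $\alpha_i$ with $\beta'=0$ and $a_i=0$. If $J\neq I$, the irreducibility of the root system gives an $i\in J$ such that $\alpha_i$ has nonzero projection. Then (b) holds for this $i$.

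There remains the case $J=I$. If (b) fails, then $\Lambda=\rho_\Pa$ and every simple root $\alpha$ is polar. The residue gives an irreducible square integrable representation of $\M_\alpha$ with constant term $\pi$ and exponent $-\rho_\alpha$. At a finite prime, its unnormalized Jacquet module then has a unitary central exponent. By Casselman's asymptotics \cite[\S4]{Ca}, its matrix coefficients do not all tend to zero on the $\Q$-simple factor $\G_\alpha$ of $\M_\alpha$ containing $\alpha$. The Howe--Moore theorem \cite{HM} shows that a noncompact simple local factor of $\G_\alpha$ acts trivially. By strong approximation, so does $\G_\alpha(\A)$. Thus $\pi$ is trivial on each $\M\cap\G_\alpha$. These subgroups contain all simple factors of $\M^{\mathrm{der}}$, and, as $\G$ is simply connected, $\M/\M^{\mathrm{der}}$ is the direct product of their images. This gives (c).
\end{proof}

\begin{thm}\label{integrable}
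For every $V$ and every level, one has:
\begin{enumerate}
\item A class in $H^q(S,\V)$ which vanishes on every face is represented by a closed form whose coefficients are integrable automorphic forms.
\item The weights of $Gh^q(\V)$ are at most $q+wt(V)+b$, where $b$ depends only on $\G$.
\end{enumerate}
\end{thm}

\begin{proof}
We may assume that the class is nonzero and lies in one summand $\varphi$. Lemma~\ref{split} excludes case (b) of Lemma~\ref{cases}. In case (a) there is nothing to prove. In case (c), $V$ is trivial and the class is Hecke-trivial, so it is an invariant form by Theorem~\ref{main}(2). This proves (1).

A Hecke operator has norm at most its degree on integrable functions. So at a prime $\ell\notin\Sigma$, each system of eigenvalues in $Gh^q(\V)$ defines a bounded spherical function. The real part of its Satake parameter, with logarithms to the base $\ell$, therefore lies in the convex hull of the Weyl orbit of $\rho$ \cite{Ma}. It is now enough to prove the following statement, by induction on the rank: \emph{on the generalized eigenspaces of $H^\bullet(S,\V)$ where this real part has norm at most $R$, the weights are at most $wt(V)$ plus a constant depending only on $\G$ and $R$.}

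For compact $S$ the cohomology is pure. In general, a weight above the middle one occurs in $H^\bullet(\bS,\V)$, and hence in a term of \eqref{eq:ss} with the same eigenvalues. By \cite{HZ}, the mixed Hodge structure on $H^\bullet(\partial_I,\V)$ splits along Kostant's decomposition of $H^\bullet(\mathfrak n_I,V)$. Put $i=\max I$. If $e_{[1,i]}$ acts on a summand by the scalar $n$, its contribution is built from the cohomology of arithmetic quotients of $X_i$ with coefficients in pure homogeneous variations of weight $wt(V)-n$.

The value at $\ell$ of the cocharacter $e_{[1,i]}$ is central in $\M_I$, and it acts on this contribution with eigenvalues of absolute value $\ell^{\pm n}$. Up to a shift by $\rho_{\Pa_I}$, the Satake parameters for $\M_I$ are Weyl conjugates of the one for $\G$. So $|n|$ is bounded in terms of $R$, and so are the real parts of the parameters of the Hermitian part. The induction hypothesis applies.
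\end{proof}

We conclude with a case in which these results determine all ghost classes. For $F=\Q$ it is the theorem of \cite{MG}.

\begin{coro}\label{sp4}
Let $\G=\mathrm{Res}_{F/\Q}\mathrm{Sp}_4$, where $F$ is totally real of degree $d$. Then $Gh^q(\V)=0$ unless $V$ is trivial and $q=2d$. In that case it is one dimensional and of middle weight.
\end{coro}

\begin{proof}
In rank two, ghost classes come from $H^\bullet(\partial_{\{1,2\}},\V)$, so only cuspidal supports on the Borel subgroup contribute. An algebraic Hecke character of $F$ is a power of the norm times a character of finite order. Thus $\Lambda$ is regular, integral and dominant, and $\Lambda-\rho_\Pa$ is dominant. By Lemmas~\ref{split} and~\ref{cases}, every ghost class is Hecke-trivial. Now apply Theorem~\ref{main}, with $\X_1=(\mathbb P^1)^d$ and $\X_2$ a point.
\end{proof}

\end{document}
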